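\documentclass[10pt, conference, letterpaper]{IEEEtran}
\usepackage{cite,amsmath,amssymb,algorithm,algorithmic}

\newcommand{\Pp}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Mean Field Equilibrium in Realtime D2D Streaming Networks: A Quantile Coupling Perspective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the mean field game that Li, Bhattacharyya, Paul, Shakkottai and Subramanian proposed for live streaming over device-to-device (D2D) links, and give a short proof of their main theorem, the existence of a mean field equilibrium. Their scheduler sees the deficits of the devices only through their ranks. If deficits are sampled by quantiles, the set of devices that decode a block therefore does not depend on the deficit distribution. The one-frame update is then a contraction, and existence, uniqueness and geometric convergence follow together. We also prove the truth-telling part of the equilibrium from first principles. Here we use a different Groves transfer, since an example shows that the original one can reward a false report.
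\end{abstract}

\section{Introduction}
Wireless devices that play the same live stream can save cellular data by broadcasting to each other what they have received. Air time is short, however, and some devices may have to give up a block so that others can decode it. A natural scheduler favors the devices with the largest backlog of missed blocks, called the \emph{deficit}. The evolution of one deficit then depends on the distribution of all the others. Is there a distribution that reproduces itself?

Li \emph{et al.} \cite{Li16} show that there is, in a mean field model where each agent survives a frame with probability $\delta<1$. They map a conjectured distribution to the stationary law of the Markov chain it induces. Their proof uses Harris recurrence, a compactness lemma in $\ell_\infty$, a coupling theorem for weak convergence, an induction on the powers of the transition kernel, and Schauder's theorem.

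Our aim is to replace these steps by one observation. Write the deficit of agent $i$ as $q_\rho(U_i)$, where $q_\rho$ is the quantile function of the distribution $\rho$ and $U_i$ is uniform. The agents are ranked as the $U_i$ are, so \emph{the same agents decode whatever $\rho$ is}. Two populations coupled in this way do not move apart during a frame, and a fraction $1-\delta$ of both is then replaced by identical newcomers. Hence the update contracts distances by the factor $\delta$.

\subsection*{Related Work}
The model, the scheduler and the existence theorem are from \cite{Li16}, which builds on the streaming system of \cite{Abe13} and follows the Schauder approach of \cite{Iye14,Man13}. We know of no other proof for this model. Uniqueness is also asserted in \cite[Theorem~14]{Li16}, on the ground that an agent receives the same update under two different distributions. This fails at a fixed deficit, since the opponents differ. Our coupling supplies a valid version, with the quantile held fixed.

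For general nonlinear Markov chains, contraction in total variation is available when the dependence on the distribution is weak \cite{But14}. Chains that depend on it through finitely many aggregates are studied in \cite{Lig23,Don26}, and a fixed point theorem applied to the one-step map is the standard route to existence on compact spaces \cite[Proposition~1]{Lig23}.

The closest precedent for our argument is that rank-based dynamics on the line do not increase Wasserstein distances. This is known for scalar conservation laws \cite{Bol05} and rank-based diffusions \cite{Jou13}. Solving distributional equations by contraction is also classical \cite{Ros92}. Our contribution is to recognize this structure in the game of \cite{Li16}. For incentives we use the payments of Groves \cite{Gro73}, price service by a difference of continuation values as in \cite{Iye14,Man13}, and propagate monotone differences as in admission control \cite{Sti85}.

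\subsection*{Organization and Main Results}
Sections~\ref{sec:model} and~\ref{sec:mf} describe the system and the mechanism. Section~\ref{sec:truth} proves that truth-telling is optimal, and explains why the transfer of \cite{Li16} has to be changed. Transfers do not enter the equation for the equilibrium distribution, so a reader interested only in that equation can skip this section.

Section~\ref{sec:mfe} defines mean field equilibrium (MFE). Section~\ref{sec:exist} proves the existence theorem \cite[Theorem~7]{Li16}, together with uniqueness and a convergence rate. The fixed point argument of \cite{Li16} does not use the form of the scheduler, so we also give a one-paragraph proof at that level of generality. No result of \cite{Li16} is assumed, and numbered references to it are to the arXiv version.

\section{Content Streaming Model}\label{sec:model}
A cluster has $M$ agents. In each frame they try to decode a block of $N$ coded chunks, using $T$ broadcast slots.

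\textit{B2D Interface:} Agent $i$ obtains $e_i\in\{0,\dots,T\}$ chunks from the base station. These numbers have law $\zeta$ and are independent across agents and frames.

\textit{Allocation:} An allocation $\ba=(x_1,\dots,x_M)$ gives the number of chunks that each agent broadcasts, with $0\le x_i\le e_i$ and $\sum_i x_i\le T$. Agent $i$ decodes, written $\chi_i(\ba)=1$, if $e_i+\sum_{j\ne i}x_j\ge N$. Otherwise $\chi_i(\ba)=0$.

\textit{Quality of Experience:} Given a target delivery ratio $\eta\in(0,1]$, the deficit $d_i$ moves to
\begin{equation}\label{eq:update}
d_i'=(d_i+\eta-\chi_i)^+ .
\end{equation}
This update preserves the countable set
\[
\K=\{k\eta-m:\ k,m\in\mathbb{Z}_{\ge0}\}\cap[0,\infty).
\]
We allow irrational $\eta$, for which $\K$ is dense in $[0,\infty)$. The agent incurs the cost $c(d_i')$, where $c$ is convex and nondecreasing, normalized so that $c(0)=0$.

\textit{Regeneration:} After each frame, with probability $1-\delta\in(0,1)$, the agent is replaced by a newcomer with deficit $Z\sim\Psi$. As in \cite{Li16}, $\Psi$ is a law on $\K$ with finite mean.\footnote{In \cite{Li16} a frame that ends in regeneration is charged $c(Z)$. In expectation this multiplies $c$ by $\delta$ and adds a constant, which affects nothing below.}

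\textit{Transfers:} Each agent reports its state $\theta_i=(d_i,e_i)$ and receives a payment $p_i$. A monitor records the broadcasts, and an agent cannot deliver more chunks than it holds. Agents minimize the expected sum of $c(d_i')-p_i$ over frames, discounted by $\delta$. So that these costs are finite, we assume
\begin{equation}\label{eq:finite}
\sum_{n\ge0}(n+1)\,\delta^n\,\E\,c(Z+n\eta)<\infty .
\end{equation}
This is automatic for linear $c$. It concerns only incentives, and takes the place of the bound on costs used in the proof of \cite[Theorem~5]{Li16}. It implies that $C(d)=\sum_{k\ge0}\delta^kc(d+k\eta)$ is finite for every $d\ge0$.

\section{Mean Field Model and Mechanism Design}\label{sec:mf}
We follow agent $1$. In every frame it meets $M-1$ fresh opponents, whose states are independent with law $\rho\times\zeta$.

\subsection*{Transfer}
For a function $f$ on $[0,\infty)$ put $\Delta f(x)=f(x)-f((x-1)^+)$. Let $\F$ be the cone of functions with $f(0)=0$ such that $f$ and $\Delta f$ are nondecreasing. By convexity, $c\in\F$. If deficits are valued by $f$, then decoding is worth $\Delta f(d+\eta)$ to an agent with deficit $d$. We pay agent $1$ what the frame is worth to the others,
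\begin{equation}\label{eq:pay}
p_1(\ba)=\sum_{j\ne1}\Delta f(d_j+\eta)\,\chi_j(\ba),
\end{equation}
computed from their reports and the recorded broadcasts $\ba$. The function $f\in\F$ is chosen in \eqref{eq:f} below.

\subsection*{Allocation Scheme}
The rule $\ba^*$ of \cite{Li16} is restated as Algorithm~\ref{alg}. (The original stops once further broadcasts are useless, which does not change who decodes.) We break ties uniformly at random. Other conventions are covered in Section~\ref{sec:any}.

\begin{algorithm}
\caption{Allocation rule $\ba^*$}\label{alg}
\begin{algorithmic}
\STATE Let $S=\{i:e_i\ge N-T\}$ if $\sum_je_j\ge N$, and $S=\emptyset$ otherwise. Queue the chunks as follows, and send the first $T$ (or all, if there are fewer).
\STATE \textbf{Phase 1)} All chunks of the agents outside $S$.
\STATE \textbf{Phase 2)} $e_i-(N-T)^+$ chunks of each $i\in S$.
\STATE \textbf{Phase 3)} The remaining chunks, agent by agent, from the lowest deficit to the highest.
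\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:alloc}
For every $f\in\F$, the rule $\ba^*$ maximizes $\sum_i\Delta f(d_i+\eta)\chi_i(\ba)$ over all allocations.
\end{lemma}
\begin{IEEEproof}
No agent outside $S$ can decode, so let $S\ne\emptyset$. If $T\ge N$, then $\ba^*$ sends at least $N$ chunks and everyone decodes.

Let $T<N$, so that $\sum_je_j>T$. An extra broadcast hurts nobody, so we may assume that all $T$ slots are used. An agent then decodes exactly when it holds back at least $N-T$ chunks. Since $\sum_je_j-T$ chunks are held back in all, at most
\[
m=\min\Big\{|S|,\ \Big\lfloor\frac{\sum_je_j-T}{N-T}\Big\rfloor\Big\}
\]
agents decode. Under $\ba^*$ the end of the queue is held back, so the $m$ members of $S$ with the highest deficits decode. This is optimal because $\Delta f$ is nonnegative and nondecreasing.
\end{IEEEproof}

Taking $f=c$ shows that $\ba^*$ minimizes the cost of the cluster in each frame, which is the objective in \cite{Li16}.

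\section{Properties of Mechanism}\label{sec:truth}
\subsection{Truth-telling as dominant strategy}
Write $\omega=(e_1,\theta_2,\dots,\theta_M)$. For $f\in\F$ and $d\ge0$ define
\begin{align*}
\Phi_f(d,\omega)&=\min_{\ba}\big\{f\big((d+\eta-\chi_1(\ba))^+\big)-p_1(\ba)\big\},\\
Lf(d)&=\E\big[\Phi_f(d,\omega)-\Phi_f(0,\omega)\big].
\end{align*}
The expression in braces equals $f(d+\eta)$ minus the sum in Lemma~\ref{lem:alloc}, with $d_1=d$. Thus $\ba^*$ attains the minimum for every $f\in\F$, and $\Phi_f$ is linear in $f$.

\begin{lemma}\label{lem:cone}
If $f\in\F$, then $Lf\in\F$ and $Lf(d)\le f(d+\eta)$.
\end{lemma}
\begin{IEEEproof}
Fix $\omega$. Let $w_\chi$ be the largest payment among allocations with $\chi_1=\chi$, or $-\infty$ if there is none. Then
\[
\Phi(d)=\min\{f(d+\eta)-w_0,\ f((d+\eta-1)^+)-w_1\}.
\]
So $\Phi$ is nondecreasing and $\Phi(d)-\Phi(0)\le f(d+\eta)$. On $[0,1]$ we have $\Delta\Phi=\Phi-\Phi(0)$. On $[1,\infty)$, with $b(d)=\Delta f(d+\eta)$, comparing $w_0-w_1$ with $b(d-1)\le b(d)$ gives
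\[
\Delta\Phi(d)=\min\big\{b(d),\ \max\{b(d-1),\,w_0-w_1\}\big\}.
\]
Both expressions are nondecreasing in $d$. Now average over $\omega$.
\end{IEEEproof}

By induction $L^kc(d)\le c(d+k\eta)$, so we may set
\begin{equation}\label{eq:f}
f=\sum_{k\ge0}\delta^kL^kc\ \le\ C .
\end{equation}
Then $f\in\F$, and $f=c+\delta Lf$ by linearity and monotone convergence.

\begin{theorem}\label{thm:truth}
Suppose that $\int C\,d\rho<\infty$. Under $\ba^*$ and the transfer \eqref{eq:pay}, \eqref{eq:f}, reporting truthfully in every frame is optimal for agent $1$. This holds whatever its current opponents report, provided that they carry out their broadcasts.
\end{theorem}
\begin{IEEEproof}
Since $f(d+\eta)\le C(d)/\delta$, payments are integrable. Put $\kappa=\E\,\Phi_f(0,\omega)/(1-\delta)$ and $G=Lf+\kappa$. Then
\[
c+\delta G=f+\delta\kappa,\qquad \E\,\Phi_f(d,\omega)+\delta\kappa=G(d).
\]
Whatever agent $1$ reports, the broadcasts form an allocation that is feasible for its true $e_1$. Hence its next deficit $d'$ satisfies
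\begin{equation}\label{eq:bellman}
c(d')-p_1+\delta G(d')\ge\Phi_f(d,\omega)+\delta\kappa ,
\end{equation}
with equality for a truthful report. In each future frame the right side has conditional mean $G(d)$. Weight frame $k$ by $\delta^k$ and sum over $0\le k<n$. The expected net cost of these frames, plus $\delta^n\E\,G(d[n])$, is then at least the initial value of the right side of \eqref{eq:bellman}, with equality under truth-telling. Here $d[n]$ is the deficit after $n$ frames. Finally,
\[
\delta^n|G(d[n])|\le\delta^n|\kappa|+\delta^nC(d[0]+(n+1)\eta)\to0,
\]
since the last term is $1/\delta$ times a tail of the series $C(d[0])$.
\end{IEEEproof}

\subsection{Nature of transfers}
Our payments are nonnegative. Participation is also voluntary, because an agent that only listens and is paid nothing still satisfies \eqref{eq:bellman}.

We now explain why we do not use the transfer in \cite[Eq.~(11)]{Li16}. After cancellation it reads $V-\tilde W+H$, evaluated at the reported states. Here $V$ is the discounted cost of agent $1$ under $\ba^*$, $\tilde W$ is the least discounted cost of agent $1$ and its successive opponents together, and $H$ does not depend on its report.

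Take $M=N=2$, $T=\eta=1$, $c(d)=d$, $\zeta$ uniform on $\{0,1\}$, and $\Psi$ of unbounded support. Let $\rho$ be an equilibrium, so that $\rho\ge(1-\delta)\Psi$. In a frame where neither agent has a chunk, the deficit $r$ reported by agent $1$ affects only its payment. Since $\eta=1$, deficits never fall, and raising $r$ by one raises all its later deficits by one under any given allocations. Thus, up to terms free of $r$,
\[
\tilde W=\frac{r}{1-\delta},\qquad V=\frac{r+\ell(r)}{1-\delta},
\]
where $\ell(r)$ is the expected discounted number of later frames in which both agents hold a chunk and agent $1$ is the one to broadcast. Now
\[
0<\ell(r)\le\frac{\rho([r,\infty))}{1-\delta}\longrightarrow0\qquad(r\to\infty).
\]
An agent with a large deficit is therefore paid strictly more if it reports $0$. So \cite[Theorem~2]{Li16} fails for that transfer, and Theorem~\ref{thm:truth} replaces it with the allocation unchanged.

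\section{Mean Field Equilibrium}\label{sec:mfe}
\subsection{Stationary distribution of deficits}
For a law $\rho$ on $[0,\infty)$, let $\Upsilon_\rho$ be the kernel of the update \eqref{eq:update} for a truthful agent whose opponents are drawn from $\rho\times\zeta$. Including regeneration, a law $\pi$ is stationary for its deficit if
\begin{equation}\label{eq:stat}
\pi=(1-\delta)\Psi+\delta\,\pi\Upsilon_\rho .
\end{equation}

\begin{lemma}\label{lem:stat}
Equation \eqref{eq:stat} has exactly one solution $\Pi_{\rho\times\zeta}$. It is carried by $\K$ and has finite mean. Under \eqref{eq:finite} it also integrates $C$.
\end{lemma}
\begin{IEEEproof}
The law $(1-\delta)\sum_{k\ge0}\delta^k\Psi\Upsilon_\rho^k$ is a solution, and iterating \eqref{eq:stat} shows that every solution equals it. The rest follows because $\Psi\Upsilon_\rho^k$ is carried by $\K$ and is stochastically smaller than $Z+k\eta$.
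\end{IEEEproof}

\subsection{Mean field equilibrium}
\begin{definition}[\cite{Li16}]
A law $\rho$ on $\K$ and the truth-telling policy form an MFE if truth-telling is optimal against $\rho$ and $\rho(d)=\Pi_{\rho\times\zeta}(d)$ for all $d\in\K$.
\end{definition}

By Lemma~\ref{lem:stat}, $\rho=\Pi_{\rho\times\zeta}$ holds exactly when $\rho$ is a fixed point of the \emph{one-frame update}
\[
\Gamma\rho=(1-\delta)\Psi+\delta\,\rho\Upsilon_\rho .
\]

\section{Existence of MFE}\label{sec:exist}
Let $\Pp$ be the set of laws on $[0,\infty)$ with finite mean. Write $q_\rho(u)=\inf\{x:\rho([0,x])\ge u\}$ for the quantile function, and
\[
W_1(\rho,\sigma)=\int_0^1|q_\rho(u)-q_\sigma(u)|\,du
\]
for the Wasserstein distance. We can now state the main theorem.

\begin{theorem}\label{thm:main}
There is exactly one law $\rho^*$ with $\rho^*=\Pi_{\rho^*\times\zeta}$, and it forms an MFE with the truth-telling policy. Moreover, $W_1(\Gamma^k\rho,\rho^*)\le\delta^kW_1(\rho,\rho^*)$ for every $\rho\in\Pp$.
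\end{theorem}

We need two elementary facts. First, $(\Pp,W_1)$ is complete, since the quantile functions form the closed cone of nonnegative nondecreasing functions in $L^1(0,1)$. Second, $W_1(\rho,\sigma)\le\E|X-Y|$ whenever $X\sim\rho$ and $Y\sim\sigma$ \cite{Val74}. Indeed, $W_1$ is the area between the two distribution functions, which is at most $\int\E|1_{\{X\le x\}}-1_{\{Y\le x\}}|\,dx$.

\subsection{Contraction of the mapping $\Gamma$}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $U_1,\dots,U_M$ be independent and uniform on $(0,1)$, and independent of $\mathbf{e}=(e_1,\dots,e_M)$. For $\rho\in\Pp$, the deficits $q_\rho(U_i)$ are independent with law $\rho$. Ordering the agents by $U_i$ orders them by deficit. It also breaks ties uniformly at random, because given the deficits, the $U_i$ of tied agents are independent and identically distributed. Algorithm~\ref{alg} uses only this order and $\mathbf{e}$. Hence $\chi_1$ is a function of $(U_1,\dots,U_M,\mathbf{e})$ that is \emph{the same for all $\rho$}.

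Using one independent regeneration coin and one $Z\sim\Psi$ for all $\rho$, set
\[
X_\rho=\begin{cases}(q_\rho(U_1)+\eta-\chi_1)^+&\text{with probability }\delta,\\ Z&\text{otherwise.}\end{cases}
\]
Then $X_\rho$ has law $\Gamma\rho$ and finite mean. Since $x\mapsto x^+$ is $1$-Lipschitz,
\begin{align*}
W_1(\Gamma\rho,\Gamma\sigma)&\le\E|X_\rho-X_\sigma|\\
&\le\delta\,\E|q_\rho(U_1)-q_\sigma(U_1)|=\delta\,W_1(\rho,\sigma).
\end{align*}
Banach's contraction principle gives a unique fixed point $\rho^*\in\Pp$ and the stated rate. By Lemma~\ref{lem:stat}, every fixed point lies in $\Pp$, is carried by $\K$ and integrates $C$. Thus $\rho^*$ is the only one, and truth-telling is optimal against it by Theorem~\ref{thm:truth}.
\end{IEEEproof}

\subsection{Other allocation rules}\label{sec:any}
The contraction holds for every rule that sees deficits only through their order, even with independent channel losses. For rules without this property, such as an arbitrary minimizer of the per-frame cost, existence of a fixed point still follows directly from $\Gamma$. We use Schauder's theorem: a continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point.

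\begin{proposition}\label{prop:any}
Let $\chi_1\in\{0,1\}$ be any function, possibly randomized, of the $M$ states. Then $\rho=\Pi_{\rho\times\zeta}$ for some law $\rho$ on $\K$.
\end{proposition}
\begin{IEEEproof}
Choose finite sets $A_0,A_1,\ldots\subset\K$ such that $\Psi(A_n^c)\le\delta^n$ and $A_{n+1}$ contains both possible updates of each point of $A_n$. The laws on $\K$ with $\rho(A_n^c)\le(n+1)\delta^n$ for all $n$ form a closed convex subset of $\ell_1(\K)$ that contains $\Psi$. It is compact because its tails are uniformly small. It is preserved by $\Gamma$, since the condition for $n=0$ is vacuous and
\[
\Gamma\rho(A_{n+1}^c)\le\Psi(A_{n+1}^c)+\delta\rho(A_n^c)\le(n+2)\delta^{n+1}.
\]
Finally, $\rho\Upsilon_\rho$ is the image of $\rho^{\otimes M}$ under a fixed kernel, so $\|\Gamma\rho-\Gamma\sigma\|_1\le\delta M\|\rho-\sigma\|_1$. Schauder's theorem applies.
\end{IEEEproof}

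Lemma~\ref{lem:alloc} and Theorem~\ref{thm:truth} do not depend on how ties are broken. Proposition~\ref{prop:any} therefore gives an MFE for Algorithm~\ref{alg} under any tie-breaking convention. For a general rule we claim only the fixed point.

\section{Conclusion}
We showed that the equilibrium of the D2D streaming game is the fixed point of a contraction whose modulus is the survival probability. It is unique, does not depend on the holding cost, and can be computed by iterating the one-frame update from any distribution with finite mean. The scheduler's reliance on ranks also makes it optimal for continuation values, which is what allows a Groves transfer to support truth-telling. Budget balance and the passage from finitely many clusters to the mean field were not considered here.

\end{document}
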